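\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\del}{\delta_D}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\diam}{\operatorname{diam}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the abstract boundary Harnack principle]{A short proof of the boundary Harnack principle for abstract supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hara's boundary Harnack principle for abstract supersolutions on diameter-uniform domains, including the H\"older estimate for quotients. The comparison follows by induction from the single inequality $v\le t_ju+2^{-j}\sup v$, where the coefficients $t_j$ increase to a finite limit. The proof needs no almost-positivity lemma, no Krylov--Safonov covering argument, and no decay rate for boundary layers. It also shows that the interior upper-contraction axiom can be omitted.
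\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The boundary Harnack principle (BHP) asserts that two positive harmonic functions vanishing on the same part of the boundary decay there at the same rate. It goes back to Ancona \cite{An78}, Dahlberg \cite{D77}, and Wu \cite{W78} in Lipschitz domains. It was extended to divergence-form operators by Caffarelli, Fabes, Mortola, and Salsa \cite{CFMS81}, to non-tangentially accessible domains by Jerison and Kenig \cite{JK82}, and to twisted H\"older domains by Bass and Burdzy \cite{BB91}. Aikawa \cite{A01} treated uniform domains, and Chen \cite{Chen} carried his method to Dirichlet spaces that need not be geodesic.

Proofs without Green functions were given by Safonov \cite{Saf10} and by De Silva and Savin \cite{DS20}; see also \cite{MTV}. Hara \cite{Hara} recently combined these methods with an axiomatic approach in the spirit of \cite{AFT}. He derived the BHP on diameter-uniform domains in doubling spaces from three properties of a class of functions, called (Comp), (CD), and (UC). His theorem covers, among other examples, Pucci operators, Neumann problems, and harmonic functions on fractals.

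We give a simpler proof of his two main results \cite[Theorems~5.1 and~5.2]{Hara}. They appear below, under weaker hypotheses, as Theorems~\ref{thm:bhp} and~\ref{thm:quotient}. The simplification has three sources.
\begin{enumerate}[label=(\arabic*)]
\item \emph{A variable comparison coefficient.} The almost-positivity method of \cite{DS20,MTV,Hara} fixes a large $t$ and iterates two bounds for $w=tu-v$: it is large away from the boundary and only slightly negative near it. At each step the first bound is moved along a Harnack chain for $w+1$, and the resulting loss must be offset by repeated contractions of $w_-$. We let $t$ increase instead. Suppose that $v\le t_ju+2^{-j}$. Since $u$ is bounded below by a power of the boundary distance, a small increase of $t_j$ absorbs the error outside a thin layer. One application of (UC) then halves the error, and the increments of $t_j$ are summable (Lemma~\ref{lem:iteration}).
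\item \emph{Upper bounds by absorption.} We apply (CD) to both $v$ and $\sup v-v$. With an elementary absorption lemma this gives the interior Harnack inequality, and the same lemma gives the Carleson estimate. Thus the power-decay estimates for level sets and boundary layers \cite[Lemmas~4.7 and~3.4]{Hara} are not needed, and neither is the interior (UC) axiom.
\item \emph{Arbitrary centers.} Our comparison argument works equally for balls centered in the domain. One oscillation estimate therefore gives the H\"older bound, with no distinction between interior and boundary points.
\end{enumerate}

The main point is (1). Its closest predecessor is \cite{DS20}, and it has two other antecedents. Summable increments of a comparison constant on shrinking balls occur in the box argument for harmonic measure \cite{BB91,A01}. Truncation at increasing levels is De Giorgi's device, which Hara applies to quotients in his work on the $p$-Laplacian \cite[Theorem~3]{HaraP}. That proof rests on energy estimates and a Sobolev inequality, which the present axioms do not provide. The tools in (2) and (3) are classical and are credited where they occur. No result from the literature is used without proof.

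Sections~\ref{sec:ambient} and~\ref{sec:geometry} contain the setting and three geometric lemmas. The axioms and the interior estimates are in Section~\ref{sec:interior}. The main theorems are stated and proved in Section~\ref{sec:boundary}.

\section{Ambient setting and notation}\label{sec:ambient}

Throughout, $(X,d)$ is a proper metric space, balls are open, and $\mu$ is a Borel measure with
\[
 0<\mu(B(x,2s))\le C_\mu\,\mu(B(x,s))<\infty\qquad(x\in X,\ s>0).
\]
For $B=B(x,s)$ we write $kB=B(x,ks)$. Doubling gives the usual packing bound: a subset of $B(x,s)$ with mutual distances at least $\eta s$ has at most $C(\eta,C_\mu)$ points. Since $X$ is separable, an inequality that holds almost everywhere near each point of a set holds almost everywhere on that set. Since balls have positive measure, a non-strict inequality between continuous functions that holds almost everywhere on an open set holds everywhere on it.

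We fix a nonempty open set $D\subsetneq X$ and write $\del(x)=d(x,X\setminus D)$. We assume that $D$ is \emph{diameter-uniform} with constant $A\ge1$. This means that any $x,y\in D$ are the endpoints of a continuous curve $\gamma$ in $D$ with $\diam\gamma\le Ad(x,y)$, such that each point $z$ of $\gamma$ divides it into two subcurves, one of which has diameter at most $A\del(z)$. We use only the consequence
\begin{equation}\label{eq:uniform}
 \diam\gamma\le Ad(x,y),\qquad d(z,\{x,y\})\le A\del(z)\quad(z\in\gamma).
\end{equation}

Put $\kappa=1/(8A)$ and $\Lambda=8(A+1)$. The letters $\xi$ and $r$ always denote an arbitrary point of $X$ and a radius with $0<r<\frac14\diam D$. We attach to them the sets
\begin{gather*}
 V=B(\xi,\Lambda r),\qquad U=D\cap V,\\
 D_\rho=D\cap B(\xi,\rho),\qquad G_s=B(\xi,4r)\cap\{\del\ge s\}.
\end{gather*}
A constant is \emph{structural} if it depends only on $A$, $C_\mu$, and the constants $M$ and $A_{\mathrm{CD}}$ of Section~\ref{sec:interior}. Unless stated otherwise, $C$ and $c$ are positive structural constants that may change from line to line.

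\section{Geometry of diameter-uniform domains}\label{sec:geometry}

The facts in this section are known; compare \cite[Sections~2 and~3]{Chen} and \cite[Section~3]{Hara}. Lemma~\ref{lem:chain} is a discrete form of the logarithmic estimate of Gehring and Osgood \cite{GO79}. Lemma~\ref{lem:layer} is a qualitative form of the layer estimate of Aikawa and Shanmugalingam \cite{AS05}.

\begin{lemma}[Interior points]\label{lem:point}
If $x\in D$ and $0<t<\frac14\diam D$, then some $x'\in D$ satisfies $d(x,x')=t$ and $\del(x')\ge t/A$.
\end{lemma}
\begin{proof}
Take $y\in D$ with $d(x,y)>2t$ and a curve from $x$ to $y$ as in \eqref{eq:uniform}. It contains a point $x'$ with $d(x,x')=t$. Then $d(x',y)>t$, so $t\le A\del(x')$.
\end{proof}

\begin{lemma}[Logarithmic chains]\label{lem:chain}
Let $0<\varepsilon\le1$, $0<s\le r$, and $x,y\in G_s$. There are balls $B_0=B(x,\varepsilon s),B_1,\dots,B_N=B(y,\varepsilon s)$ such that
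\[
 B_i\subset2B_{i+1}\subset4B_i,\qquad (3A\varepsilon)^{-1}B_i\subset U,\qquad N\le C\bigl(1+\log(r/s)\bigr),
\]
where $C$ depends only on $A$, $C_\mu$, and $\varepsilon$.
\end{lemma}
\begin{proof}
Let $\gamma$ be as in \eqref{eq:uniform} and put $h(z)=s+d(z,\{x,y\})$. For $z\in\gamma$ we have $s\le\del(z)+d(z,\{x,y\})$, so $h(z)\le3A\del(z)$. Since $\diam\gamma\le8Ar$, we also have $h(z)\le9Ar$ and $d(z,\xi)<(4+8A)r$. Hence $B(z,h(z)/(3A))\subset U$.

Call $z,z'\in\gamma$ \emph{adjacent} if $d(z,z')<\frac\varepsilon2\min\{h(z),h(z')\}$. As $h\ge s$ and $\gamma$ is uniformly continuous, there is a sequence $x=z_0,\dots,z_N=y$ on $\gamma$ whose consecutive points are adjacent. Choose a shortest one and put $B_i=B(z_i,\varepsilon h(z_i))$. Since $h$ is $1$-Lipschitz, adjacency gives $B_i\subset2B_{i+1}\subset4B_i$.

By minimality, no two points with different even indices are adjacent. Those among them with $2^ks\le h<2^{k+1}s$ therefore have mutual distances at least $\varepsilon2^{k-1}s$. They lie within $2^{k+1}s$ of $\{x,y\}$, so there are at most $C$ of them. Only integers $k$ with $1\le2^k\le9Ar/s$ occur, and the bound on $N$ follows.
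\end{proof}

\begin{lemma}[Thin layers have small density]\label{lem:layer}
For each $\eta>0$ there is $\tau=\tau(\eta,A,C_\mu)\in(0,\kappa]$ such that, for $x\in X$ and $0<s<\frac14\diam D$,
\[
 \mu\bigl(D\cap B(x,s)\cap\{\del<\tau s\}\bigr)\le\eta\,\mu(B(x,s)).
\]
\end{lemma}
\begin{proof}
Let $\tau=(6A)^{-n}$ with $n\ge2$, and let $E$ be the set on the left. Given $t\in[\tau s,s]$, choose a maximal subset $\{x_i\}$ of $E$ with mutual distances at least $4t$. Let $x_i'$ be given by Lemma~\ref{lem:point}. The balls $B(x_i',5t)$ cover $E$. The balls $B(x_i',t/(2A))\subset B(x_i,2t)$ are disjoint and lie in
\[
 F_t=B(x,3s)\cap\{t/(2A)<\del<3t\}.
\]
Doubling gives $\mu(E)\le C_1\mu(F_t)$ with $C_1=C_1(A,C_\mu)$. The sets $F_t$ with $t=(6A)^{-k}s$, $0\le k<n$, are disjoint. Hence $n\mu(E)\le C_1C_\mu^2\,\mu(B(x,s))$, and it suffices to take $n\ge C_1C_\mu^2/\eta$.
\end{proof}

\section{Density axioms and interior estimates}\label{sec:interior}

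The next three definitions are those of \cite[Section~4]{Hara}. Fix $M\ge2$ and $A_{\mathrm{CD}}\ge4$, and set $\vartheta=1/(2C_\mu^2)$. Note that $\vartheta\le1/2$.

\begin{definition}[(Comp)]
Each open set $W\subset D$ carries classes $\mathcal H(W)$, $\mathcal S(W)$, and $\mathcal P(W)$ of real-valued measurable functions, and these classes are preserved by restriction. We require that
\begin{enumerate}[label=(\roman*)]
\item $0\in\mathcal H(W)\subset\mathcal S(W)$, and every positive function in $\mathcal H(W)$ is continuous;
\item $tu-v\in\mathcal P(W)$ whenever $u\in\mathcal S(W)$, $v\in\mathcal H(W)$, and $t\ge0$;
\item $tw+k\in\mathcal P(W)$ whenever $w\in\mathcal P(W)$, $t>0$, and $k\ge0$.
\end{enumerate}
\end{definition}

Functions in $\mathcal H$ are \emph{solutions} and functions in $\mathcal S$ are \emph{supersolutions}. Put $\mathcal C=\mathcal P\cap(-\mathcal P)$. Taking $v=0$ or $t=0$ in (ii) shows that $\mathcal S\subset\mathcal P$ and $\mathcal H\subset\mathcal C$. If $u,v\in\mathcal H$ and $m>0$, then $mv-u$ and $m(m^{-1}u-v)$ belong to $\mathcal P$, so $u-mv\in\mathcal C$.

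\begin{definition}[(CD)]
Whenever $W\subset D$ is open, $0\le w\in\mathcal P(W)$, $B(x,A_{\mathrm{CD}}s)\subset W$, and $\lambda>0$, we require that
\[
 \mu\bigl(B(x,s)\cap\{w\ge\lambda\}\bigr)\ge\vartheta\mu(B(x,s))
 \quad\Longrightarrow\quad\essinf_{B(x,s/2)}w\ge\lambda/M.
\]
\end{definition}

\begin{definition}[(UC)]
Let $O\subset X$ be open. A measurable function $f\ge0$ on $D\cap O$ \emph{satisfies} (UC) \emph{on} $O$ if the following holds for all $x\in D$ and $s,\lambda>0$. If $B(x,2s)\subset O$, then $f$ is essentially bounded on $D\cap B(x,s)$. If $B(x,4s)\subset O$ and
\[
 \mu\bigl(D\cap B(x,2s)\cap\{f>\lambda\}\bigr)\le M^{-1}\mu(B(x,2s)),
\]
then
\[
 \esssup_{D\cap B(x,s)}f\le M\lambda+\frac12\esssup_{D\cap B(x,2s)}f.
\]
\end{definition}

Property (UC) passes to positive multiples of $f$ and to open subsets of $O$. From now on (Comp) and (CD) are in force, whereas (UC) is assumed only where it is stated. Set $\varepsilon=1/(6AA_{\mathrm{CD}})$.

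\begin{lemma}[Propagation of lower bounds]\label{lem:propagation}
There is a structural $\beta>0$ such that, if $0\le w\in\mathcal P(U)$, $0<s\le r$, and $x,y\in G_s$, then
\[
 \essinf_{B(x,\varepsilon s)}w\le C(r/s)^\beta\essinf_{B(y,\varepsilon s)}w.
\]
\end{lemma}
\begin{proof}
The balls of Lemma~\ref{lem:chain} satisfy $2A_{\mathrm{CD}}B_{i+1}\subset U$, $B_i\subset2B_{i+1}$, and $\mu(B_i)\ge C_\mu^{-2}\mu(4B_i)\ge\vartheta\mu(2B_{i+1})$. Thus (CD) on $2B_{i+1}$ gives $\essinf_{B_i}w\le M\essinf_{B_{i+1}}w$. Finally, $M^N\le C(r/s)^\beta$ for a structural $\beta>0$.
\end{proof}

We keep this $\beta$ for the rest of the paper. The following lemma is a form of the iteration lemma of Giaquinta and Giusti \cite{GG82}.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $0<\theta<1$ and $K\ge0$. Suppose that $\varphi:[0,R]\to[0,\infty)$ is bounded and that
\[
 \varphi(\rho)\le\theta\varphi(\rho+\sigma)+K\sigma^{-\beta}\qquad(0\le\rho<\rho+\sigma\le R).
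\]
Then $\varphi(0)\le C(\theta,\beta)KR^{-\beta}$.
\end{lemma}
\begin{proof}
Iterate along $\rho_j=Rj/(j+1)$. Since $\theta^j\varphi(\rho_j)\to0$, we obtain $\varphi(0)\le KR^{-\beta}\sum_{j\ge0}\theta^j(j+1)^\beta(j+2)^\beta$.
\end{proof}

The use of both $w$ and $\sup w-w$ in the next proof is familiar from the Krylov--Safonov theory; see \cite[Chapter~4]{CC95}. An earlier abstract Harnack inequality that avoids covering lemmas is due to Indratno, Maldonado, and Silwal \cite{IMS13}.

\begin{proposition}[Harnack inequality from critical density]\label{prop:harnack}
Let $w\in\mathcal C(U)$ be continuous and nonnegative. If $0<s\le r$ and $x,y\in D_{3r}\cap G_s$, then
\[
 w(x)\le C(r/s)^\beta w(y).
\]
\end{proposition}
\begin{proof}
For $0\le\rho\le s/2$, let $\varphi(\rho)$ be the maximum of $w$ on the compact set $\{z:d(z,x)\le\rho\}\subset U$. Let $0\le\rho<\rho+\sigma\le s/2$ and $d(z,x)\le\rho$, and put $S=\varphi(\rho+\sigma)$. Then $z,y\in G_\sigma$, and both $w$ and $S-w$ are nonnegative members of $\mathcal P(B(z,\sigma))$.

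One of these two functions is at least $S/2$ on at least half of $B(z,2\varepsilon\sigma)$ in measure. By (CD) and continuity, that function is at least $S/(2M)$ on $B(z,\varepsilon\sigma)$. If it is $w$, then Lemma~\ref{lem:propagation} gives $w(z)\le S\le C(r/\sigma)^\beta w(y)$. If it is $S-w$, then $w(z)\le S-S/(2M)$. Taking the maximum over $z$, we obtain
\[
 \varphi(\rho)\le\Bigl(1-\frac1{2M}\Bigr)\varphi(\rho+\sigma)+C(r/\sigma)^\beta w(y).
\]
Since $\varphi(0)=w(x)$, Lemma~\ref{lem:absorb} completes the proof.
\end{proof}

\section{Boundary estimates}\label{sec:boundary}

\subsection{Hypotheses and main results}

We call $(\xi,r,a)$ \emph{admissible} if
\[
 \xi\in X,\qquad0<r<\tfrac14\diam D,\qquad a\in B(\xi,r),\qquad\del(a)\ge\kappa r.
\]
Every statement in this section concerns an arbitrary admissible triple. Note that $a\in G_s$ for $0<s\le\kappa r$.

\begin{theorem}[One-sided boundary comparison]\label{thm:bhp}
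Assume the setting of Section~\ref{sec:ambient}, (Comp), and (CD), and let $(\xi,r,a)$ be admissible. Let $0\le u\in\mathcal S(U)$ and $0<v\in\mathcal H(U)$, and suppose that $(v-tu)_+$ satisfies (UC) on $V$ for all $t\ge0$. Fix $0<c_a\le\kappa/A_{\mathrm{CD}}$ and put
\[
 \mathcal Q_a(u)=\sup\bigl\{\lambda\ge0:\mu(B(a,c_ar)\cap\{u\ge\lambda\})\ge\vartheta\mu(B(a,c_ar))\bigr\}.
\]
Then, with structural $C$ and $\beta$,
\begin{equation}\label{eq:bhp}
 \mathcal Q_a(u)\le Cc_a^{-\beta}\,v(a)\,\frac{u(x)}{v(x)}\qquad\text{for almost every }x\in D_r.
\end{equation}
If $u$ is a positive solution, then $C^{-1}u(a)\le\mathcal Q_a(u)\le Cu(a)$. If, in addition, $(u-tv)_+$ satisfies (UC) on $V$ for all $t\ge0$, then
\begin{equation}\label{eq:twosided}
 C^{-1}\frac{u(a)}{v(a)}\le\frac{u(x)}{v(x)}\le C\frac{u(a)}{v(a)}\qquad\text{for every }x\in D_r.
\end{equation}
\end{theorem}

\begin{theorem}[H\"older estimate for the quotient]\label{thm:quotient}
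In the setting of Theorem~\ref{thm:bhp}, let $u$ and $v$ be positive solutions in $U$ such that $(v-tu)_+$ and $(u-tv)_+$ satisfy (UC) on $V$ for all $t\ge0$. Then, with structural $C$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:holder}
 \left|\frac{u(x)}{v(x)}-\frac{u(y)}{v(y)}\right|\le C\left(\frac{d(x,y)}r\right)^\alpha\frac{u(a)}{v(a)}\qquad(x,y\in D_{r/4}).
\end{equation}
Consequently $u/v$ extends uniquely to a positive $\alpha$-H\"older function on the closure of $D_{r/4}$.
\end{theorem}

\begin{remark}[Relation to the original statements]
These theorems contain \cite[Theorems~5.1 and~5.2]{Hara}. There the hypotheses on $u$ and $v$ are imposed on a larger ball $B(\xi,\Lambda_0r)$, with $\Lambda_0\ge64(A+2)$ and $r<\diam D/(64A\Lambda_0)$. The reference point $a=a_{\xi,r}$ lies in $B(\xi,r)$ and satisfies $\del(a)\ge\kappa r$, so the triple is admissible. The number $c_a$ is a fixed constant below $\kappa/(16A_{\mathrm{CD}})$, so the factor $c_a^{-\beta}$ is absorbed in $C$. The H\"older estimate is stated there on $D_{r/16}$. We do not use the further assumptions of \cite{Hara} that $\xi\notin D$ and that (UC) holds in the interior for truncations of nonnegative continuous members of $\mathcal C$.
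\end{remark}

\subsection{Carleson estimate}

Let $\tau\in(0,\kappa]$ be given by Lemma~\ref{lem:layer} with $\eta=1/M$. Property (UC) enters the proofs only through the following lemma.

\begin{lemma}[One contraction step]\label{lem:step}
Let $f$ satisfy (UC) on $V$. Then $f$ is essentially bounded on $D_{3r}$. Moreover, let $\lambda\ge0$, $0<s\le r$, and $0<\rho\le3r-s$. If $f\le\lambda$ almost everywhere on $D_{\rho+s}\cap G_{\tau s}$, then
\[
 \esssup_{D_\rho}f\le M\lambda+\frac12\esssup_{D_{\rho+s}}f.
\]
\end{lemma}
\begin{proof}
Boundedness follows from $D_{3r}\subset B(a,4r)$ and $B(a,8r)\subset V$. Let $x\in D_\rho$ and $\lambda'>\lambda$. Then $B(x,2s)\subset V$ and $D\cap B(x,s)\subset D_{\rho+s}$. Up to a null set, $D\cap B(x,s)\cap\{f>\lambda'\}$ lies in $\{\del<\tau s\}$, so its measure is at most $M^{-1}\mu(B(x,s))$. Apply (UC) at $x$ with radius $s/2$ and let $\lambda'\downarrow\lambda$. This gives the required bound almost everywhere on $D\cap B(x,s/2)$, and these sets cover $D_\rho$.
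\end{proof}

The next proof is the growth argument of \cite{CFMS81}, written as an absorption.

\begin{proposition}[Carleson estimate]\label{prop:carleson}
If a positive solution $v$ in $U$ satisfies (UC) on $V$, then $v\le Cv(a)$ on $D_{2r}$.
\end{proposition}
\begin{proof}
For $0<s\le r$, Proposition~\ref{prop:harnack} gives $v\le C(r/s)^\beta v(a)$ on $D_{3r}\cap G_{\tau s}$. By Lemma~\ref{lem:step}, the function $\varphi(\rho)=\sup_{D_{2r+\rho}}v$ is bounded on $[0,r]$ and satisfies
\[
 \varphi(\rho)\le\tfrac12\varphi(\rho+s)+C(r/s)^\beta v(a)\qquad(0\le\rho<\rho+s\le r).
\]
Now apply Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{Increasing coefficients and boundary comparison}

The following lemma replaces the almost-positivity argument. It uses neither (Comp) nor (CD).

\begin{lemma}[Comparison from a power lower bound]\label{lem:iteration}
Let $u,v\ge0$ be measurable on $U$, and let $(v-tu)_+$ satisfy (UC) on $V$ for all $t\ge0$. Suppose that $S,q>0$ and that, almost everywhere,
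\[
 v\le S\ \text{ on }D_{2r},\qquad u\ge q(s/r)^\beta\ \text{ on }D_{2r}\cap G_s\quad(0<s\le\kappa r).
\]
Then $v\le C(S/q)\,u$ almost everywhere on $D_r$.
\end{lemma}
\begin{proof}
For $j\ge0$ put
\begin{gather*}
 R_j=r+\frac r{j+1},\qquad s_j=R_j-R_{j+1}=\frac r{(j+1)(j+2)},\\
 t_0=0,\qquad t_{j+1}=t_j+2^{-j}\,\frac Sq\Bigl(\frac r{\tau s_j}\Bigr)^\beta.
\end{gather*}
Since $\sum_j2^{-j}(j+1)^\beta(j+2)^\beta<\infty$, we have $t_j\le CS/q$ for all $j$. We claim that
\begin{equation}\label{eq:induction}
 v\le t_ju+2^{-j}S\qquad\text{almost everywhere on }D_{R_j}.
\end{equation}
For $j=0$ this is the hypothesis on $v$. Assume \eqref{eq:induction} for some $j$, and let $f=(v-t_{j+1}u)_+$. Then $f\le2^{-j}S$ almost everywhere on $D_{R_j}$. Almost everywhere on $D_{R_j}\cap G_{\tau s_j}$ we have $(t_{j+1}-t_j)u\ge2^{-j}S$, and hence $f=0$. Lemma~\ref{lem:step} with $\lambda=0$ gives $f\le2^{-j-1}S$ almost everywhere on $D_{R_{j+1}}$. This is \eqref{eq:induction} for $j+1$. The lemma follows by letting $j\to\infty$.
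\end{proof}

\begin{corollary}[Continuous comparison functions]\label{cor:continuous}
There is a structural $c_0\in(0,1)$ with the following property. Let $w\in\mathcal C(U)$ be continuous and nonnegative, and let $v$ be a positive solution in $U$. If $(v-tw)_+$ satisfies (UC) on $V$ for all $t\ge0$, then
\[
 \frac wv\ge c_0\frac{w(a)}{v(a)}\qquad\text{on }D_r.
\]
\end{corollary}
\begin{proof}
We may assume $w(a)>0$. The case $t=0$ gives (UC) for $v$. By Propositions~\ref{prop:carleson} and~\ref{prop:harnack}, Lemma~\ref{lem:iteration} applies to $w$ and $v$ with $S=Cv(a)$ and $q=cw(a)$. Its conclusion holds everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bhp}]
For \eqref{eq:bhp} we may assume $\mathcal Q_a(u)>0$. Let $0<\lambda<\mathcal Q_a(u)$. Since $B(a,A_{\mathrm{CD}}c_ar)\subset U$, (CD) gives $u\ge\lambda/M$ almost everywhere on $B(a,c_ar/2)$. If $0<s\le\kappa r$ and $y\in G_s$, then $a,y\in G_{c_as}$, and Lemma~\ref{lem:propagation} gives
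\[
 \essinf_{B(y,\varepsilon c_as)}u\ge c(c_as/r)^\beta\essinf_{B(a,\varepsilon c_as)}u\ge c(c_as/r)^\beta\lambda/M.
\]
This lower bound for $u$ therefore holds almost everywhere on $G_s$. The case $t=0$ of the hypothesis gives (UC) for $v$, so $v\le Cv(a)$ on $D_{2r}$ by Proposition~\ref{prop:carleson}. Apply Lemma~\ref{lem:iteration} with $S=Cv(a)$ and $q=c\,c_a^\beta\lambda/M$, and let $\lambda\uparrow\mathcal Q_a(u)$ along a sequence. This proves \eqref{eq:bhp}.

Now let $u$ be a positive solution. Since $B(a,c_ar)\subset D_{3r}\cap G_{\kappa r/2}$, Proposition~\ref{prop:harnack} gives $C^{-1}u(a)\le u\le Cu(a)$ on this ball. The same bounds follow for $\mathcal Q_a(u)$. Finally, \eqref{eq:twosided} is Corollary~\ref{cor:continuous} for the pairs $(u,v)$ and $(v,u)$.
\end{proof}

\subsection{H\"older continuity of quotients}

We use the classical reduction of oscillation, as in \cite{JK82}, but center it at a point of $D$.

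\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Put $f=u/v$, fix $x\in D_{r/4}$, and let $\omega(\rho)$ be the oscillation of $f$ on $D\cap B(x,\rho)$. Let $0<\Lambda\rho\le r/2$, and let $m$ and $L$ be the infimum and supremum of $f$ on $D\cap B(x,\Lambda\rho)\subset D_r$. By \eqref{eq:twosided}, $0<m\le L<\infty$. Lemma~\ref{lem:point} with $t=\rho/2$ gives a point $b$ such that $(x,\rho,b)$ is admissible.

On $D\cap B(x,\Lambda\rho)$, the function $u-mv$ is a continuous nonnegative member of $\mathcal C$. For all $t\ge0$, the function
\[
 \bigl(v-t(u-mv)\bigr)_+=(1+tm)\Bigl(v-\frac t{1+tm}\,u\Bigr)_+
\]
satisfies (UC) on $B(x,\Lambda\rho)$. Thus Corollary~\ref{cor:continuous}, for the triple $(x,\rho,b)$, applies to the pair $(u-mv,v)$. By symmetry it also applies to $(v-L^{-1}u,u)$. On $D\cap B(x,\rho)$ we obtain
\[
 f-m\ge c_0\bigl(f(b)-m\bigr),\qquad\frac1f-\frac1L\ge c_0\Bigl(\frac1{f(b)}-\frac1L\Bigr).
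\]
The first inequality implies $f\ge c_0f(b)$. Multiplying the second by $Lf$ then gives $L-f\ge c_0^2(L-f(b))$. Together with the first inequality, this yields
\[
 \omega(\rho)\le(1-c_0^2)(L-m)=(1-c_0^2)\,\omega(\Lambda\rho).
\]

Choose $\alpha\in(0,1)$ with $\Lambda^{-\alpha}\ge1-c_0^2$. Iteration and \eqref{eq:twosided} give $\omega(\Lambda^{-k}r/2)\le C\Lambda^{-k\alpha}f(a)$ for all integers $k\ge0$. For $y\in D_{r/4}\setminus\{x\}$, take the integer $k\ge0$ with $\Lambda^{-k-1}r/2\le d(x,y)<\Lambda^{-k}r/2$. This proves \eqref{eq:holder}. The extension exists and is unique by uniform continuity, and it is positive by \eqref{eq:twosided}.
\end{proof}

\end{document}
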